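\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\allowdisplaybreaks

\begin{document}
\title[Harnack inequality and curvature of fractional Laplacians]{The parabolic Harnack inequality on graphs is equivalent to a curvature-dimension condition for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be the Laplacian of an infinite weighted graph whose transition probabilities along edges are bounded below. We prove that three properties are equivalent: $\Delta$ satisfies the scale-invariant parabolic Harnack inequality with respect to some metric; a fractional power $-(-\Delta)^s$ satisfies the curvature-dimension condition $CD(F;0)$ of Dier, Kassmann and Zacher with quadratic $F$; a fractional power satisfies the Li-Yau inequality with right-hand side $n/t$. In this case all powers of small order also satisfy $CD_\Upsilon(0,F)$ with a $CD$-function of order $r^2/\log(1/r)$ near zero, and so have nonnegative Bakry-\'Emery curvature. This applies to arbitrary uniformly elliptic conductances on lattices, to nilpotent groups and to fractal graphs. The main tool is a Bochner inequality for long-range jump operators which requires no translation invariance.
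\end{abstract}
\maketitle

\noindent{\bf AMS subject classification (2020):} 60J27 (primary), 60J74, 35K08, 47D07 (secondary)

\smallskip
\noindent{\bf Keywords:} curvature-dimension inequality, Bochner inequality, long-range jumps, fractional graph Laplacian, Li-Yau inequality, Harnack inequality

\section{Introduction}
\subsection{Curvature-dimension conditions and Harnack inequalities}
The method of Li and Yau \cite{LY} leads from a pointwise condition on an operator to global information on its heat equation. Nonnegative curvature and finite dimension give a bound of the form $-\Delta\log u\le C/t$ for positive solutions, and this bound integrates to the parabolic Harnack inequality, see also \cite{BGL}. For local operators there is no way back. The Harnack inequality survives bounded measurable changes of the coefficients, and it holds on nilpotent groups and on many fractals. None of this is true of nonnegative curvature. Already the Li-Yau inequality asks for more: Baudoin and Yang \cite{BY} have recently shown that on strongly local Dirichlet spaces a Li-Yau type estimate amounts to volume doubling and the Poincar\'e inequality together with the Cheng-Yau gradient estimate.

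The picture on graphs is similar. Li-Yau inequalities were obtained from several nonlinear curvature-dimension conditions in \cite{BHL,DKZ,MUN}. Volume doubling and the Poincar\'e inequality, which by Delmotte's theorem \cite{DEL} characterize the classical parabolic Harnack inequality, were derived from such a condition in \cite{HLLY}. After progress in \cite{MUN2,BPS}, Guo, Huang and Huang \cite{GHH} derived them from the Bakry-\'Emery condition $CD(0,\infty)$ on graphs of bounded degree. All these conditions are sufficient but far from necessary. For instance, the hexagonal lattice violates $CD(0,\infty)$.

For long-range operators, the search for a corresponding theory was advocated by Garofalo \cite{GAR}; see \cite{ZAC} for a recent account. The fractional Laplacian has infinite Bakry-\'Emery dimension on $\Z$ and on Euclidean space \cite{SWZ1,SWZ2}, although on the latter it obeys a Li-Yau inequality \cite{WZ2}. Kr\"ass, Weber and Zacher \cite{KWZ} showed that on $\Z$ it satisfies the more flexible condition $CD_\Upsilon(0,F)$ from \cite{WEB,WZ}, and they deduced Li-Yau and Harnack inequalities. Their article is our starting point. In it the sign of the curvature is a consequence of the fact that translations commute, and the long jumps appear as an obstacle to finding a dimension term.

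We show that long jumps also \emph{produce} curvature, in the absence of any symmetry. The effect is strong enough to reverse the implications of Li and Yau, provided that the curvature-dimension condition is imposed on a fractional power of the Laplacian.

\subsection{Setting and main results}
Let $X$ be a countably infinite set with a measure $m:X\to(0,\infty)$. We consider jump operators
\begin{equation}\label{operator}
Lu(x)=\sum_{y\in X}k(x,y)\big(u(y)-u(x)\big),\qquad k(x,y)=J(x,y)m(y),
\end{equation}
where $J$ is symmetric, zero on the diagonal and positive elsewhere. We write $k(x,U)=\sum_{y\in U}k(x,y)$ and assume that $k(x,X)$ is bounded in $x$. With $\Upsilon(r)=e^r-1-r$ and
\begin{align*}
\Psi_H(v)(x)&=\sum_y k(x,y)H\big(v(y)-v(x)\big),\\
B_H(v,g)(x)&=\sum_y k(x,y)H\big(v(y)-v(x)\big)\big(g(y)-g(x)\big),
\end{align*}
the substitute for $\Gamma_2$ from \cite{WZ} is $\Psi_{2,\Upsilon}(v)=\frac12\big(L\Psi_\Upsilon(v)-B_{\Upsilon'}(v,Lv)\big)$, $v\in\ell^\infty(X)$. These definitions give
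\begin{equation}\label{split}
L\Psi_{\Upsilon'}(v)=2\Psi_{2,\Upsilon}(v)+B_{\exp}(v,Lv).
\end{equation}
A $CD$-function is a continuous $F:[0,\infty)\to[0,\infty)$ such that $F(0)=0$, $F(r)/r$ is strictly increasing and $1/F$ is integrable at $\infty$. An example is $F_n(r)=r^2/n$ with $n>0$. We use the following conditions.
\begin{itemize}
\item $CD_\Upsilon(0,F)$, see \cite{WEB,WZ}: $\Psi_{2,\Upsilon}(v)\ge F\big((-Lv)_+\big)$ for all $v\in\ell^\infty(X)$. Since $\varepsilon^{-2}\Psi_{2,\Upsilon}(\varepsilon v)\to\Gamma_2(v)$ as $\varepsilon\to0$, this implies $\Gamma_2\ge0$, that is, $CD(0,\infty)$.
\item $CD(F;0)$, see \cite{DKZ}: $L\Psi_{\Upsilon'}(v)(x)\ge F(-Lv(x))$ whenever $v\in\ell^\infty(X)$ and $-Lv$ attains a positive maximum at $x$.
\item $LY(n)$: for every nonnegative $f\in\ell^\infty(X)\setminus\{0\}$, the function $u=e^{tL}f$ satisfies
\[
-L\log u=\Psi_\Upsilon(\log u)-\partial_t\log u\le \frac nt\quad\text{on }(0,\infty)\times X.
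\]
\end{itemize}

Throughout, $G=(X,\mu)$ is an infinite, connected, locally finite graph without loops and with symmetric edge weights $\mu_{xy}$. We put $m(x)=\sum_y\mu_{xy}$ and assume that $\mu_{xy}\ge p_0m(x)$ for all neighbours $x\sim y$, where $p_0>0$. Let $d$ be the graph distance,
\[
\Delta u(x)=\frac1{m(x)}\sum_y\mu_{xy}\big(u(y)-u(x)\big),
\]
and let $h_t(x,y)$ be the kernel of $e^{t\Delta}$ with respect to $m$. For $s\in(0,1)$ the fractional Laplacian $L_s=-(-\Delta)^s$ has the form \eqref{operator} with
\begin{equation}\label{Js}
J_s(x,y)=\frac{s}{\Gamma(1-s)}\int_0^\infty h_t(x,y)\,t^{-1-s}\,dt,\qquad x\ne y.
\end{equation}

For a metric $\varrho$ on $X$ we write $B(x,r)=\{y:\varrho(x,y)\le r\}$ and $V(x,r)=m(B(x,r))$. We call $\varrho$ \emph{admissible} if its balls are finite, $\varrho(x,y)\ge1$ for $x\neq y$, and $\ell:=\sup_{x\sim y}\varrho(x,y)<\infty$. Given $w>0$, the \emph{parabolic Harnack inequality} $PHI(\varrho,w)$ holds if there are $\delta\in(0,1]$ and $A,C_H>1$ such that
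\[
\sup_{[r^w,2r^w]\times B(x,\delta r)}u\le C_H\inf_{[3r^w,4r^w]\times B(x,\delta r)}u
\]
for all $x\in X$, $r\ge1$ and all $u:[0,4r^w]\times X\to[0,\infty)$ which are $C^1$ in time and solve $\partial_tu=\Delta u$ on $[0,4r^w]\times B(x,Ar)$. We call $G$ a \emph{Harnack graph} if $PHI(\varrho,w)$ holds for some admissible $\varrho$ and some $w$. The classical case of \cite{DEL} is $PHI(d,2)$, while fractal graphs typically satisfy $PHI(d,w)$ with $w>2$.

The preceding discussion leads to three questions:
\begin{itemize}
\item Can $L_s$ satisfy $CD_\Upsilon(0,F)$ on a graph which has no symmetries and whose own curvature is negative?
\item Can a curvature-dimension condition for $L_s$ yield the scale-invariant Li-Yau bound $n/t$ on such a graph?
\item Is there a curvature-dimension condition which is both necessary and sufficient for the Harnack inequality?
\end{itemize}
The answer to each is yes. Our main result, Theorem \ref{main}, states that
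\begin{align*}
G\text{ is a Harnack graph}\ &\Longleftrightarrow\ L_s\text{ satisfies }CD(F_n;0)\text{ for some $s$ and $n$}\\
&\Longleftrightarrow\ L_s\text{ satisfies }LY(n)\text{ for some $s$ and $n$}.
\end{align*}
Moreover, on a Harnack graph both conditions hold for all small $s$, and so does $CD_\Upsilon(0,F)$ with $F(r)=cr^2e^{cr}/\log(e+1/r)$. Note that the conditions on the right involve neither a metric nor an assumption on volume growth.

The article is organized as follows. Section 2 contains the required kernel estimates. In Section 3 we prove the Bochner inequality (Theorem \ref{bochner}), which is the core of the paper. The mechanism is simple to describe. For a kernel of order $\beta$, a jump of length $r$ gains curvature from all longer jumps, whose total rate is about $r^{-\beta}$. It loses curvature essentially only through jumps of comparable length, whose rate is about $\beta r^{-\beta}$. For small $\beta$ the gain prevails. In Section 4 we extract the dimension terms (Theorems \ref{CDUps} and \ref{CDquad}). Sections 3 and 4 apply to all H\"older continuous stable-like kernels of small order. Section 5 treats the Li-Yau inequality. In Section 6 we construct a metric from it, prove the Harnack inequality for $\Delta$ in this metric (Theorem \ref{converse}), and draw conclusions for the classical case and for groups.

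Proposition \ref{HK} is an adaptation of known arguments, see \cite{BGK,DEL,FS}. We include a proof because our metrics need not be geodesic. The idea of fitting the metric to the heat equation is familiar from analysis on fractals, see \cite{BM,KIG}.

\section{Preliminaries and kernel estimates}
The letters $C,c$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We will use the volume conditions
\begin{equation}\label{V}
\frac{V(x,R)}{V(x,r)}\le C_V\Big(\frac Rr\Big)^N\ \ (0<r\le R),\qquad
\frac{V(x,R)}{V(x,r)}\ge \frac1{C_V}\Big(\frac Rr\Big)^\nu\ \ (1\le r\le R),
\end{equation}
with $N,\nu>0$. The first one is equivalent to volume doubling, and it implies $V(x,r)\le C_V(1+\varrho(x,y)/r)^NV(y,r)$. For an admissible metric on $G$ it also implies the second one. Indeed, for $r\ge1$ there is a vertex $y$ with $2r<\varrho(x,y)\le(2+\ell)r$, so that $V(x,(3+\ell)r)\ge V(x,r)+V(y,r)\ge(1+c)V(x,r)$. Summation over dyadic annuli shows that for $\gamma,R>0$
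\begin{equation}\label{sums}
\sum_{0<\varrho(x,z)\le R}\frac{\varrho(x,z)^{\gamma}m(z)}{V(x,\varrho(x,z))}\le C_\gamma R^\gamma,\qquad
\sum_{\varrho(x,z)\ge R}\frac{\varrho(x,z)^{-\gamma}m(z)}{V(x,\varrho(x,z))}\le C_\gamma R^{-\gamma},
\end{equation}
where $C_\gamma=2^NC_V/(1-2^{-\gamma})$.

Let $(Z_t)$ be the random walk generated by $\Delta$, let $T_U$ be its exit time from $U\subset X$, and let $h^U_t$ be the heat kernel of the walk killed at $T_U$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
h_t(x,y)^2\le h_t(x,x)h_t(y,y),\qquad \frac{\PP_x(Z_{t/2}\in U)^2}{m(U)}\le h_t(x,x)\le\frac1{m(x)}.
\end{equation}
Since $e^th_t(x,y)$ is a power series in $t$ with nonnegative coefficients, we have $h_t(x,x)m(x)\ge e^{-t}$, $h_t(x,y)m(y)\ge te^{-t}\mu_{xy}/m(x)$ and
\begin{equation}\label{smalltime}
h_t(x,y)\le e\,t\,h_1(x,y),\qquad x\ne y,\ t\le1.
\end{equation}
Inserting the first two bounds into \eqref{Js}, we find for the rates $k_s$ of $L_s$ that
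\begin{equation}\label{rates}
k_s(x,y)\ge s\,\mu_{xy}/m(x),\qquad s\le k_s(x,X)\le1.
\end{equation}

\begin{proposition}\label{HK}
Let $\varrho$ be admissible and $w>0$. The following statements are equivalent. In them, $x,x',y\in X$ and $r\ge1$ are arbitrary and $t=r^w$.
\begin{itemize}
\item[(a)] $PHI(\varrho,w)$ holds.
\item[(b)] \eqref{V} holds, and there are $A_1,C,\theta>0$ such that
\begin{gather}
h_t(x,x)\le \frac C{V(x,r)},\qquad \PP_x\big(T_{B(x,A_1r)}\le t\big)\le\frac12,\label{diag}\\
|h_t(x,y)-h_t(x',y)|\le \frac{C\,(\varrho(x,x')/r)^\theta}{\sqrt{V(x,r)V(y,r)}}\quad\text{if }\varrho(x,x')\le r.\label{hoelder}
\end{gather}
\item[(c)] \eqref{V} holds, and there are $C,c>0$ and $\varepsilon_0\in(0,1]$ such that
\begin{align}
h_t(x,y)&\le CV(x,r)^{-1}e^{-c\varrho(x,y)/r},\label{upper}\\
h_t(x,y)&\ge cV(x,r)^{-1}\quad\text{if }\varrho(x,y)\le\varepsilon_0r.\label{lower}
\end{align}
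\end{itemize}
\end{proposition}

\begin{proof}
Note that the first bound in \eqref{diag} always holds for $r<1$, by \eqref{CS}.

\emph{Step 1: (a) implies (b).} Fix $(t,x)$. Let $Q(r)=[t-r^w,t]\times B(x,r)$ and $K=\max\{A+\ell,4^{1/w}\}$. If $u$ solves the heat equation on $Q(Kr)$, $r\ge1$, we apply (a) to $\sup_{Q(Kr)}u-u$ and $u-\inf_{Q(Kr)}u$, both set to zero outside $B(x,Kr)$. This gives $\osc_{Q(\delta r)}u\le(1-C_H^{-1})\osc_{Q(Kr)}u$. By iteration, there is $\theta>0$ such that every solution on $Q(R)$ satisfies
\begin{equation}\label{osc}
\osc_{Q(r)}u\le C(r/R)^\theta\sup_{Q(R)}|u|,\qquad1\le r\le R.
\end{equation}
The mollifications in time of $(t,y)\mapsto\PP_y(T_{B(x,R)}\le t)$ are solutions on $\R\times B(x,R)$. At $y=x$ this function is continuous in $t$ and vanishes for $t\le0$. Hence $\PP_x(T_{B(x,R)}\le r^w)\le C(r/R)^\theta$, which proves the second bound in \eqref{diag}.

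By (a) we have $h_{r^w}(x,x)\le C_Hh_{4r^w}(y,x)$ for $y\in B(x,\delta r)$. Using this several times with $y=x$, and then once more with summation over $y$, we obtain $h_{r^w}(x,x)\le C_M/V(x,Mr)$ for each fixed $M$ and all $r\ge1$. On the other hand, $h_{r^w}(x,x)\ge1/(4V(x,A_1r))$ by \eqref{CS}, and $h_1(x,x)\ge1/(e\,m(x))$. This proves volume doubling and the first bound in \eqref{diag}. By \eqref{CS}, the solution $h_\cdot(\cdot,y)$ is therefore at most $C(V(x,r)V(y,r))^{-1/2}$ on $[t/2,t]\times B(x,r)$. This gives \eqref{hoelder} directly if $\varrho(x,x')>2^{-1/w}r$, and through \eqref{osc} otherwise.

\emph{Step 2: (b) implies (c).} In order to leave $B(x,j(A_1+\ell)r)$, the walk has to make $j$ successive exits from balls of radius $A_1r$ around its current position. By the strong Markov property, $\PP_x(T_{B(x,R)}\le t)\le2e^{-cR/r}$ for all $R>0$. In the sum $h_t(x,y)=\sum_zh_{t/2}(x,z)h_{t/2}(z,y)m(z)$, consider the terms with $\varrho(x,z)\ge\varrho(x,y)/2$. For these, $h_{t/2}(z,y)\le C(1+\varrho(x,z)/r)^N/V(x,r)$. By the exponential tail bound they contribute at most $Ce^{-c\varrho(x,y)/r}/V(x,r)$. The other terms are handled by interchanging $x$ and $y$, and \eqref{upper} follows with \eqref{V}. The bound \eqref{lower} follows from $h_t(x,x)\ge1/(4V(x,A_1r))$ and \eqref{hoelder}.

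\emph{Step 3: (c) implies (a).} By \eqref{upper}, \eqref{smalltime} and \eqref{V},
\begin{equation}\label{supbound}
\sup_{t>0}h_t(y,z)\le C/V(y,\varrho(y,z)),\qquad y\ne z.
\end{equation}
Let $U=B(x,Ar)$ and $B'=B(x,\varepsilon_0r/2)$. For $y,z\in B'$, the strong Markov property and \eqref{supbound} give $h_t(y,z)-h_t^U(y,z)\le C/V(x,(A-2)r)$. In view of \eqref{lower} and \eqref{V} we can fix $A$ so large that
\begin{equation}\label{killed}
h_t^U(y,z)\ge c/V(x,r),\qquad y,z\in B',\quad r^w\le t\le4r^w,\quad r\ge1.
\end{equation}
Put $\delta=\varepsilon_0/(8\ell)$ and let $u$ be as in $PHI(\varrho,w)$. If $\delta r<1$, then $B(x,\delta r)=\{x\}$ and the claim follows from $\partial_tu\ge-u$.

Let $\delta r\ge1$. Define $\tilde u=u$ on $B'$ and $\tilde u=0$ outside $U$, and let $\tilde u$ solve the heat equation on $U\setminus B'$ with initial value $0$. The maximum principle gives $\tilde u\le u$. The function $g=(\partial_t-\Delta)\tilde u$ vanishes on $U\setminus B'$. On $B'$ it equals $\Delta(u-\tilde u)\ge0$, and this is zero unless the vertex has a neighbour outside $B'$. Such vertices have distance at least $\varepsilon_0r/4$ from $B(x,\delta r)$. For $y\in B'$, Duhamel's formula reads
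\[
u(t,y)=\sum_{z\in B'}h_t^U(y,z)u(0,z)m(z)+\int_0^t\sum_{z\in B'}h^U_{t-t'}(y,z)g(t',z)m(z)\,dt'.
\]
At $(t_1,y_1)\in[r^w,2r^w]\times B(x,\delta r)$, all contributing kernel values are at most $C/V(x,r)$, by \eqref{upper} and \eqref{supbound}. At $(t_2,y_2)\in[3r^w,4r^w]\times B(x,\delta r)$ we discard the times $t'>t_1$. The remaining kernel values are at least $c/V(x,r)$, by \eqref{killed}. Thus $u(t_1,y_1)\le Cu(t_2,y_2)$.
\end{proof}

We will work with kernels that satisfy, for some $\beta,\vartheta>0$, $\Lambda\ge1$ and all $x\ne z$,
\begin{gather}
\frac{\Lambda^{-1}\beta}{V(x,\varrho(x,z))\,\varrho(x,z)^\beta}\le J(x,z)\le\frac{\Lambda\beta}{V(x,\varrho(x,z))\,\varrho(x,z)^\beta},\label{K1}\\
|J(y,z)-J(x,z)|\le\Lambda\Big(\frac{\varrho(x,y)}{\varrho(x,z)}\Big)^\vartheta J(x,z)\quad\text{if }\varrho(x,y)\le\tfrac12\varrho(x,z).\label{K2}
\end{gather}
Such bounds are standard for subordinate kernels. What matters here is their uniformity as $s\to0$.

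\begin{lemma}\label{kernel}
Assume $PHI(\varrho,w)$ with admissible $\varrho$. There are $\Lambda$ and $\vartheta$ such that for every $s\in(0,\frac12]$ the kernel $J_s$ satisfies \eqref{K1} and \eqref{K2} with $\beta=ws$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $s$. We have
\[
J_s(x,z)=\frac\beta{\Gamma(1-s)}\int_0^\infty h_{r^w}(x,z)\,r^{-1-\beta}\,dr,\qquad 1\le\Gamma(1-s)\le\sqrt\pi .
\]
Let $R=\varrho(x,z)$. Integrating \eqref{lower} over $R/\varepsilon_0\le r\le2R/\varepsilon_0$ gives the lower bound in \eqref{K1}.

Let $\varrho(x,y)\le R/2$ and $r\ge1$. By \eqref{upper}, both $h_{r^w}(x,z)$ and $h_{r^w}(y,z)$ are at most $C\Phi(r)$, where $\Phi(r)=e^{-cR/r}/V(z,r)$. Their difference is also bounded by $C(\varrho(x,y)/r)^\theta(1+R/r)^N/V(z,r)$. This follows from \eqref{hoelder} if $\varrho(x,y)\le r$, and is clear otherwise. Taking the geometric mean of the two bounds and decreasing $c$, we get
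\[
|h_{r^w}(x,z)-h_{r^w}(y,z)|\le C\big(\varrho(x,y)/R\big)^\vartheta\Phi(r),\qquad\vartheta=\min\{1,\theta/2\}.
\]
By \eqref{V}, $\Phi(r)\le CV(x,R)^{-1}\min\{(r/R)^{w+1},(R/r)^\nu\}$. Hence
\[
\int_1^\infty\Phi(r)r^{-1-\beta}\,dr\le CR^{-\beta}/V(x,R).
\]
By \eqref{smalltime}, the range $r\le1$ contributes at most $C\beta\Phi(1)\le C\beta R^{-1-\beta}/V(x,R)$ to each of $J_s(x,z)$ and $J_s(y,z)$. Since $R^{-1}\le(\varrho(x,y)/R)^\vartheta$ for $y\neq x$, the remaining assertions follow.
\end{proof}

\section{A Bochner inequality without translation invariance}
For $a,b\in\R$ we define
\begin{gather*}
\eta(a)=1-e^a+ae^a\ge0,\qquad\chi(a,b)=\Upsilon(b-a)-(e^a-1)(b-a),\\
\sigma(a,b)=\chi(a,b)+\chi(b,a)=2\cosh(b-a)-2+(e^b-e^a)(b-a).
\end{gather*}
Note that $\sigma(a,b)\ge2\cosh(b-a)-2\ge(b-a)^2$. For $\lambda,\omega>0$ we further set
\[
Q_{\lambda,\omega}(a,b)=e^b\Upsilon(-a)+(\lambda-1)\chi(a,b)+\omega\chi(b,a).
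\]

Fix $x\in X$. None of our operators changes when a constant is added to $v$, so we may always assume that $v(x)=0$. Choose a total order $\prec$ on $X\setminus\{x\}$ such that $y\prec z$ implies $J(x,y)\ge J(x,z)$. We abbreviate $v_y=v(y)$ and
\[
p(y)=k(x,y),\qquad\pi(y)=\sum_{z\succeq y}p(z).
\]
To each pair $y\prec z$ we attach the numbers
\[
\lambda=\frac{J(y,z)}{J(x,z)}\ \ge\ \omega=\frac{J(y,z)}{J(x,y)}.
\]

\begin{lemma}\label{identity}
For every operator \eqref{operator} and every $v\in\ell^\infty(X)$ with $v(x)=0$,
\[
2\Psi_{2,\Upsilon}(v)(x)=\sum_{y\neq x}p(y)\Big(k(y,x)\chi(v_y,0)+\pi(y)\eta(v_y)\Big)+\sum_{y\prec z}p(y)p(z)\,Q_{\lambda,\omega}(v_y,v_z).
\]
\end{lemma}

\begin{proof}
By definition,
\[
2\Psi_{2,\Upsilon}(v)(x)=\sum_{y,z}p(y)k(y,z)\chi(v_y,v_z)+\sum_{y,z}p(y)p(z)\big((e^{v_y}-1)v_z-\Upsilon(v_z)\big),
\]
and both sums converge absolutely. The terms with $z=x$ give $p(y)k(y,x)\chi(v_y,0)$, and those with $z=y$ give $p(y)^2\eta(v_y)$. For $y\prec z$, $a=v_y$ and $b=v_z$, the terms with indices $(y,z)$ and $(z,y)$ add up to $p(y)p(z)$ times
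\[
\lambda\chi(a,b)+\omega\chi(b,a)+2-e^a-e^b+be^a+ae^b .
\]
Since $\chi(a,b)=e^{b-a}-1-e^a(b-a)$, this expression equals $\eta(a)+Q_{\lambda,\omega}(a,b)$.
\end{proof}

The term with $\pi(y)$ is the gain from the longer jumps. The next lemma measures the loss by the same function $\eta$. It will be essential that $\omega$, which is very small for jumps of different lengths, enters the error only through a logarithm.

\begin{lemma}\label{scalar}
There is an absolute constant $C_0$ such that for $0<\omega\le\lambda$, $D=\lambda-\omega-1$ and all $a,b\in\R$,
\[
Q_{\lambda,\omega}(a,b)\ge\frac\omega2\,\sigma(a,b)-C_0|D|\log\Big(e+\frac{|D|}\omega\Big)\big(\eta(a)+\eta(b)\big).
\]
\end{lemma}

\begin{proof}
Put $t=|b-a|$, $S=|e^a-1|+|e^b-1|$ and $Y=\eta(a)+\eta(b)$. We have
\[
Q_{\lambda,\omega}(a,b)=e^b\Upsilon(-a)+D\chi(a,b)+\omega\sigma(a,b)
\]
with $D\ge-1$ and $e^b\Upsilon(-a)\ge0$. Moreover,
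\[
\chi(a,b)\ge-St,\qquad e^b\Upsilon(-a)-\chi(a,b)=\eta(b)-(e^b-e^a)(b-a)\ge-St.
\]
Using the first inequality if $D\ge0$ and the second if $-1\le D<0$, we obtain
\begin{equation}\label{Qbound}
Q_{\lambda,\omega}(a,b)\ge\omega\sigma(a,b)-|D|St.
\end{equation}
By convexity of $\Upsilon$, $(e^a-1)r\le\eta(a)+\Upsilon(r)$ for all $r\in\R$. As $\Upsilon(-r)\le\Upsilon(r)$ for $r\ge0$, it follows that
\begin{equation}\label{young}
Sr\le Y+2\Upsilon(r),\qquad r\ge0.
\end{equation}
We claim that $S\min\{t,1\}\le CY$. If $Y\ge\eta(-1)$, this follows from \eqref{young} with $r=1$. Otherwise $|a|,|b|<1$, and then $St\le C(a^2+b^2)\le CY$.

Let $t_0=2\log\big(16(e+|D|/\omega)\big)$. For $t\le t_0$ the claim gives $St\le Ct_0Y$. For $t>t_0$ we have $\sigma(a,b)\ge e^t/2$, and \eqref{young} with $r=t/2$ gives
\[
St\le2Y+4e^{t/2}\le2Y+8e^{-t_0/2}\sigma(a,b).
\]
Since $8|D|e^{-t_0/2}\le\omega/2$, the lemma follows from \eqref{Qbound} in both cases.
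\end{proof}

For $y\ne z$ we introduce the symmetric weights
\[
W_x(y,z)=J(y,z)\,m(y)m(z)\min\big\{J(x,x'):x'\in\{y,z\}\setminus\{x\}\big\}.
\]

\begin{theorem}\label{bochner}
Let $\varrho$ be a metric on $X$ with finite balls, with $\varrho\ge1$ off the diagonal, and satisfying \eqref{V}. For any $\Lambda$ and $\vartheta$ there is $\beta_0=\beta_0(C_V,N,\nu,\Lambda,\vartheta)\in(0,1]$ with the following property. If $J$ satisfies \eqref{K1} and \eqref{K2} with $\beta\le\beta_0$, then
\begin{equation}\label{B}
\Psi_{2,\Upsilon}(v)(x)\ge\frac18\sum_{y\ne z}W_x(y,z)\,\sigma\big(v(y),v(z)\big),\qquad v\in\ell^\infty(X),\ x\in X.
\end{equation}
In particular, $L$ satisfies $CD(0,\infty)$.
\end{theorem}

\begin{proof}
Let $\gamma=\frac12\min\{\nu,\vartheta\}$ and $\beta\le\min\{1,\gamma/2\}$. In this proof all constants depend only on $C_V,N,\nu,\Lambda,\vartheta$. We write $|y|=\varrho(x,y)$ and assume $v(x)=0$.

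\emph{Step 1: Reduction to an estimate for the kernel.} For $y\prec z$ set $E(y,z)=E(z,y)=|D|\log(e+|D|/\omega)$, where $D=\lambda-\omega-1$. Suppose that
\begin{equation}\label{goal}
C_0\sum_{z\ne x,y}p(z)E(y,z)\le\pi(y)\quad\text{for all }y\ne x.
\end{equation}
Then Lemmas \ref{identity} and \ref{scalar} yield
\[
2\Psi_{2,\Upsilon}(v)(x)\ge\sum_{y\neq x}W_x(y,x)\chi(v_y,0)+\frac12\sum_{y\prec z}W_x(y,z)\sigma(v_y,v_z).
\]
Since $\chi(0,a)=\Upsilon(a)\le a(e^a-1)\le\chi(a,0)$, we have $\chi(a,0)\ge\frac12\sigma(a,0)$, and \eqref{B} follows. It remains to prove \eqref{goal}.

\emph{Step 2: The gain.} By \eqref{K1} and \eqref{V},
\begin{equation}\label{ratio}
c\,q^{N+1}\le\frac{J(x,z)}{J(x,y)}\le Cq^\nu\qquad\text{if }0<q:=\frac{|y|}{|z|}\le1.
\end{equation}
We can therefore fix $K\ge2$ such that $|z|>K|y|$ implies $y\prec z$, and such that $V(x,Kr)\ge2V(x,r)$ for $r\ge1$. Summing over the annuli $K^j|y|<|z|\le K^{j+1}|y|$, $j\ge1$, we find
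\begin{equation}\label{gain}
\pi(y)\ge\frac\beta{2\Lambda}\sum_{j\ge1}\big(K^{j+1}|y|\big)^{-\beta}\ge\frac{|y|^{-\beta}}{2\Lambda K^2\log K}.
\end{equation}

\emph{Step 3: The loss from a single pair.} Let $y,z\neq x$ be distinct and labelled so that $q=|y|/|z|\le1$. Put $\alpha_1=J(y,z)/J(x,z)$ and $\alpha_2=J(y,z)/J(x,y)$. Whichever of the two points comes first in the order $\prec$, we have $\omega=\min\{\alpha_1,\alpha_2\}$ and $D=|\alpha_1-\alpha_2|-1$.
\begin{itemize}
\item \emph{Case 1. $\varrho(y,z)>|z|/2$:} Since also $\varrho(y,z)\le2|z|$, \eqref{K1} gives $\alpha_1\asymp1$. Together with \eqref{K2} for $q\le\frac12$, this shows that $|\alpha_1-1|\le Cq^\vartheta$. By \eqref{ratio}, $cq^{N+1}\le\alpha_2\le Cq^\nu$. Hence $|D|\le|\alpha_1-1|+\alpha_2\le Cq^{2\gamma}$ and $\omega\ge cq^{N+1}$, so that $E(y,z)\le Cq^\gamma$.
\item \emph{Case 2. $\varrho(y,z)\le|z|/2$:} Now $q\ge\frac12$, $\varrho(y,z)\le|y|$ and $\alpha_1\asymp\alpha_2\ge c$. Condition \eqref{K2}, with $x$ and $z$ interchanged, gives $|\alpha_1-\alpha_2|\le\Lambda(\varrho(y,z)/|z|)^\vartheta\alpha_2$. In particular $|D|\le C\omega$, and thus $E(y,z)\le C|D|\le C+C\omega\,(\varrho(y,z)/|z|)^\vartheta$.
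\end{itemize}

\emph{Step 4: Summation.} For either labelling of a pair we have $p(z)\omega\le k(y,z)$. Step 3 thus shows that for all distinct $y,z\ne x$
\[
p(z)E(y,z)\le Cp(z)\min\Big\{\frac{|y|}{|z|},\frac{|z|}{|y|}\Big\}^\gamma+Ck(y,z)\Big(\frac{\varrho(y,z)}{|y|}\Big)^\vartheta\mathbf 1_{\{\varrho(y,z)\le|y|\}}.
\]
We insert \eqref{K1} and apply \eqref{sums} with the exponents $\gamma+\beta$, $\gamma-\beta$ and $\vartheta-\beta$, all of which are at least $\gamma/2$. The result is
\[
\sum_{z\neq x,y}p(z)E(y,z)\le C\beta|y|^{-\beta}.
\]
Comparison with \eqref{gain} proves \eqref{goal} for all sufficiently small $\beta$.
\end{proof}

\section{Estimating the dimension term}
In this section the assumptions of Theorem \ref{bochner} are in force, and $\beta\le\beta_0$ is fixed. Constants may now depend on $\beta$, but not on $x$ or $v$. We fix $x\in X$ and $v\in\ell^\infty(X)$ with $v(x)=0$, and we set
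\[
\xi=\Psi_{2,\Upsilon}(v)(x)^{1/2},\qquad r_j=2^{j-1},\qquad B_j=B(x,r_j),\quad j\ge0 .
\]
Thus $B_0=\{x\}$. Let $M_j$ be the mean of $|v|$ over $B_j$ with respect to $m$.

\begin{lemma}\label{means}
There are numbers $\xi_i\ge0$ with $\sum_{i\ge1}\xi_i^2\le C\xi^2$ such that
\[
M_j\le C\sum_{i=1}^j\log\big(1+r_i^\beta\xi_i\big),\qquad j\ge1.
\]
\end{lemma}

\begin{proof}
Define $\xi_i$ by requiring $r_i^{2\beta}\xi_i^2$ to be the mean of $\sigma(v_y,v_z)$ over $B_i\times B_i$. For $y\ne z$ and $R=\max\{|y|,|z|\}$, conditions \eqref{K1} and \eqref{V} give
\[
\frac{W_x(y,z)}{m(y)m(z)}\ge\frac{c}{R^{2\beta}V(x,R)^2}\ge c\sum_{i:\,r_i\ge R}\frac1{r_i^{2\beta}m(B_i)^2}.
\]
So \eqref{B} implies $\sum_i\xi_i^2\le C\xi^2$.

Let $o_i$ be the mean of $|v_y-v_z|$ over $B_i\times B_i$. By Jensen's inequality, $(e^{o_i/2}-1)^2\le2\cosh o_i-2\le r_i^{2\beta}\xi_i^2$, and therefore $o_i\le2\log(1+r_i^\beta\xi_i)$. By doubling, the means of $v$ over $B_{i-1}$ and $B_i$ differ by at most $Co_i$. As the mean over $B_0$ is zero, $M_j\le C\sum_{i=1}^jo_i$.
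\end{proof}

\begin{theorem}\label{CDUps}
There is $c>0$ such that $\Psi_{2,\Upsilon}(v)\ge F(|Lv|)$ on $X$ for all $v\in\ell^\infty(X)$, where $F$ is the $CD$-function
\begin{equation}\label{F}
F(r)=\frac{c\,r^2e^{cr}}{\log(e+1/r)}.
\end{equation}
In particular, $L$ satisfies $CD_\Upsilon(0,F)$.
\end{theorem}

\begin{proof}
We may assume that $a=|Lv(x)|>0$. By \eqref{K1} and Lemma \ref{means},
\[
a\le C\sum_{j\ge1}r_j^{-\beta}M_j\le C\sum_{i\ge1}r_i^{-\beta}\log\big(1+r_i^\beta\xi_i\big).
\]
In particular $\xi>0$. If $\xi\ge1$, this gives $a\le C\log(e\xi)$, and hence $F(a)\le\xi^2$ for small $c$.

Let $\xi<1$. There are at most $C\log(e/\xi)$ indices with $r_i^\beta\xi\le1$. For these we use $\log(1+t)\le t$ and the Cauchy-Schwarz inequality. For the others we use $\log(1+t)\le\sqrt t$, which leads to a geometric series with sum at most $C\xi$. Altogether,
\[
a^2\le C\xi^2\log(e/\xi).
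\]
It follows that $a^2\le C\xi$. Thus $a$ is bounded and $\log(e/\xi)\le C\log(e+1/a)$. Again we conclude that $F(a)\le\xi^2$ for small $c$.
\end{proof}

At a maximum point of $-Lv$, the second term in \eqref{split} removes the logarithm.

\begin{theorem}\label{CDquad}
The operator $L$ satisfies $CD(F_n;0)$ for some $n<\infty$.
\end{theorem}

\begin{proof}
Suppose that $-Lv$ attains its maximum $a>0$ at $x$. Then $g=Lv+a$ is nonnegative, $g(x)=0$, and by \eqref{split}
\begin{equation}\label{twoterms}
L\Psi_{\Upsilon'}(v)(x)=2\xi^2+\sum_yk(x,y)e^{v_y}g(y).
\end{equation}
Put $\varepsilon=\xi/a$. It suffices to show that the last sum is at least $ca^2$ whenever $\varepsilon$ is below some fixed small constant. By Theorem \ref{CDUps} we may then assume that $a<1$. Let
\[
R=a^{-1/\beta},\qquad B=B(x,R),\qquad B^*=B(x,2R),\qquad V=m(B).
\]

\emph{Step 1: Smallness of $v$ at scale $R$.} Lemma \ref{means} and $\log(1+t)\le\sqrt t$ give $M_j\le C\sqrt\varepsilon\,(r_j/R)^{\beta/2}$. Consequently,
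\begin{equation}\label{small1}
\sum_{y\in B}|v_y|m(y)\le C\sqrt\varepsilon\,V,\qquad\sum_{z\notin B^*}k(x,z)|v_z|\le C\sqrt\varepsilon\,a.
\end{equation}
For distinct $y,z\in B^*$ we have $W_x(y,z)\ge caV^{-1}k(y,z)m(y)$. Hence \eqref{B} implies
\begin{equation}\label{small2}
\sum_{y,z\in B^*}(v_y-v_z)^2k(y,z)m(y)\le C\varepsilon^2aV.
\end{equation}
Moreover, by \eqref{K1} and \eqref{sums},
\begin{equation}\label{small3}
\sum_{y,z\in B^*}\frac{\varrho(y,z)^2}{R^2}\,k(y,z)m(y)\le CaV,\qquad k(x,X\setminus B^*)\le Ca.
\end{equation}

\emph{Step 2: Testing $Lv$.} Let $\phi_y=(1-|y|/R)_+\min\{1,e^{v_y}\}$. This function is supported in $B$, takes values in $[0,1]$, and satisfies $|\phi_y-\phi_z|\le\varrho(y,z)/R+|v_y-v_z|$. By symmetry of $J$,
\begin{align*}
-\sum_y\phi_yLv(y)m(y)&=\frac12\sum_{y,z\in B^*}(\phi_y-\phi_z)(v_y-v_z)k(y,z)m(y)\\
&\quad+\sum_{y\in B,\,z\notin B^*}\phi_y(v_y-v_z)k(y,z)m(y).
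\end{align*}
The first sum on the right is at most $C\varepsilon aV$, by \eqref{small2}, \eqref{small3} and the Cauchy-Schwarz inequality. In the second sum $k(y,z)\le(1+\Lambda)k(x,z)$ by \eqref{K2}. So it is at most $C\sqrt\varepsilon\,aV$, by \eqref{small1} and \eqref{small3}.

\emph{Step 3: Conclusion.} Since $\min\{1,e^{t}\}\ge1-|t|$, \eqref{small1} shows that $\sum_y\phi_ym(y)\ge\frac12V(x,R/2)-C\sqrt\varepsilon\,V$. With Step 2 we obtain
\[
\sum_y\phi_yg(y)m(y)\ge(c-C\sqrt\varepsilon)\,aV.
\]
Finally, $k(x,y)e^{v_y}\ge caV^{-1}\phi_ym(y)$ for all $y\ne x$. As $g\ge0$ and $g(x)=0$, the sum in \eqref{twoterms} is at least $ca^2$ for small $\varepsilon$.
\end{proof}

In view of Proposition \ref{HK} and Lemma \ref{kernel}, both theorems apply to $L_s$ as soon as $s\le\min\{\frac12,\beta_0/w\}$.

\begin{corollary}\label{forward}
Let $G$ be a Harnack graph. There is $s_0>0$ such that for every $s\in(0,s_0]$ the operator $L_s$ satisfies $CD_\Upsilon(0,F)$ with $F$ of the form \eqref{F}, as well as $CD(F_n;0)$ for some $n=n(s)$.
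\end{corollary}

\begin{remarks}
(i) On $\Z$, the $CD$-function obtained in \cite{KWZ} for small $\beta=2s$ behaves like $r^{2+1/\beta}$ near zero. So \eqref{F} is an improvement even there. Exactly quadratic behaviour is impossible in $CD_\Upsilon(0,F)$, since it would imply a finite Bakry-\'Emery dimension, contrary to \cite{SWZ1}.

(ii) The restriction to small $s$ cannot be dropped. On the hexagonal lattice, let $v(x)=0$, let $v$ take the values $1,-1,0$ at the three neighbours of $x$, and let its value at each vertex at distance two be twice that at the intermediate vertex. Then $\Gamma_2(v)(x)=-\frac19$ for $\Delta$. By \eqref{rates}, $L_s\to\Delta$ in the operator norm of $\ell^\infty(X)$ as $s\to1$. Hence $L_s$ violates $CD(0,\infty)$ for $s$ close to $1$.
\end{remarks}

\section{Li-Yau inequality}
For finite graphs the following result is contained in \cite{DKZ}. On an infinite state space the maximum of $-L\log u$ need not be attained. We deal with this by changing $\log u$ at a single point.

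\begin{theorem}\label{liyau}
Let $L$ be of the form \eqref{operator} with $\inf_xk(x,X)>0$. If $L$ satisfies $CD(F_n;0)$, then it satisfies $LY(n)$.
\end{theorem}

\begin{proof}
Assume first that $\inf f>0$. Then $v=\log e^{tL}f$ and $q=-Lv$ are smooth functions of $t\ge0$ with values in $\ell^\infty(X)$. We have $\partial_tv=\Psi_{\Upsilon'}(v)$, and thus $\partial_tq=-L\Psi_{\Upsilon'}(v)$. The function $M(t)=\sup_xq(t,x)$ is locally Lipschitz.

Fix $t>0$ with $M(t)>0$, and choose $x_i$ with $q(t,x_i)\to M(t)$. Put
\[
v_i=v(t,\cdot)+\varepsilon_i\mathbf 1_{\{x_i\}},\qquad\varepsilon_i=\frac{M(t)-q(t,x_i)}{k(x_i,X)}\to0.
\]
Then $-Lv_i(x_i)=M(t)$, while $-Lv_i(y)=q(t,y)-\varepsilon_ik(y,x_i)\le M(t)$ for $y\ne x_i$. By assumption, $L\Psi_{\Upsilon'}(v_i)(x_i)\ge M(t)^2/n$. Since $L\Psi_{\Upsilon'}$ is a continuous map of $\ell^\infty(X)$ into itself, $\limsup_i\partial_tq(t,x_i)\le-M(t)^2/n$. Taylor's formula now gives
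\[
M(t-h)\ge\limsup_iq(t-h,x_i)\ge M(t)+hM(t)^2/n-Ch^2
\]
for small $h>0$. Hence $M'\le-M^2/n$ almost everywhere on $\{M>0\}$, and therefore $M(t)\le n/t$.

For general $f$ we apply this to $f+\varepsilon$ and obtain $\Psi_\Upsilon(\log(u+\varepsilon))\le\partial_tu/(u+\varepsilon)+n/t$. As $\Upsilon\ge0$ and $u>0$ for $t>0$, Fatou's lemma allows us to let $\varepsilon\to0$.
\end{proof}

\section{Harnack inequality and its characterization}
We now close the circle of implications. The hypothesis of the next theorem concerns the non-local operator $L_s$, whereas its conclusion concerns local solutions of the heat equation for $\Delta$.

\begin{theorem}\label{converse}
If $L_s$ satisfies $LY(n)$ for some $s\in(0,1)$ and $n>0$, then $G$ is a Harnack graph.
\end{theorem}

\begin{proof}
We write $L=L_s$, $k=k_s$ and $P_t=e^{tL}$, and we let $p_t(x,y)$ be the kernel of $P_t$ with respect to $m$. Throughout, $f$ ranges over the nonnegative elements of $\ell^\infty(X)\setminus\{0\}$, and $v=\log P_tf$. We will verify condition (b) of Proposition \ref{HK}.

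\emph{Step 1: A gradient estimate at fixed time.} We have $P_t=\int_0^\infty e^{r\Delta}g_t(r)\,dr$, where $g_t$ is the probability density with Laplace transform $e^{-t\lambda^s}$. By Kanter's formula \cite{KAN} and scaling, there is a positive function $b$ on $(0,\pi)$ such that
\[
g_t(r)=\frac\alpha\pi\,t^{\alpha/s}r^{-1-\alpha}\int_0^\pi b(\varphi)\exp\big(-b(\varphi)t^{\alpha/s}r^{-\alpha}\big)\,d\varphi,\qquad\alpha=\frac s{1-s}.
\]
Thus $t^{-\alpha/s}g_t(r)$ decreases in $t$, so that $\partial_tv\le\alpha/(st)$. Together with $LY(n)$ this gives
\begin{equation}\label{grad}
\Psi_\Upsilon(v)\le C/t,\qquad\text{and}\qquad t^nP_tf\text{ is non-decreasing in }t.
\end{equation}
(For Euclidean space, this way of removing the time derivative is pointed out in \cite{ZAC}.) The formula also shows that $r^{1+\alpha}g_t(r)$ increases in $r$. Therefore
\[
rg_t(r)\le C\int_r^{2r}g_t(r')\,dr'\le C\int_0^\infty\big(1-e^{-r'/r}\big)g_t(r')\,dr'\le Ctr^{-s},
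\]
and comparison with \eqref{Js} yields
\begin{equation}\label{pk}
p_t(x,z)m(z)\le Ct\,k(x,z),\qquad z\ne x.
\end{equation}
Hence $\sum_zp_{t'}(x,z)\Upsilon\big(v(t,z)-v(t,x)\big)m(z)\le Ct'/t$. Since $|a|\le C\big(\Upsilon(a)+\Upsilon(a)^{1/2}\big)$, we deduce that
\begin{equation}\label{L1}
\sum_zp_{t'}(x,z)\,|v(t,z)-v(t,x)|\,m(z)\le C\sqrt{t'/t},\qquad0<t'\le t.
\end{equation}

\emph{Step 2: Construction of the metric.} Define
\[
D_t(x,y)=\sup_f\Big|\log\frac{P_tf(x)}{P_tf(y)}\Big|,\qquad O_t(x,y)=\sum_z\min\{p_t(x,z),p_t(y,z)\}\,m(z)>0.
\]
The function $D_t$ satisfies the triangle inequality, and it is non-increasing in $t$ by the semigroup property. Taking $f=\mathbf 1_{\{z\}}$ we see that $O_t\ge e^{-D_t}$. Adding \eqref{L1} for $x$ and for $y$, we find $C_1\ge1$ such that
\begin{equation}\label{OD}
O_{t'}(x,y)\,D_t(x,y)\le C_1\sqrt{t'/t},\qquad0<t'\le t.
\end{equation}
Set $\tau(x,x)=0$ and $\tau(x,y)=\inf\{t\ge1:D_t(x,y)\le1\}$ for $x\ne y$. This is finite by \eqref{OD}. Letting $t'$ decrease to $\tau(x,y)$ in \eqref{OD}, we obtain
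\begin{equation}\label{Ddecay}
D_t(x,y)\le\min\big\{1,\,eC_1\sqrt{\tau(x,y)/t}\big\},\qquad t>\tau(x,y).
\end{equation}
The triangle inequality for $D_t$ now implies $\tau(x,z)\le(2eC_1)^2\max\{\tau(x,y),\tau(y,z)\}$. So $\tau$ is a quasi-metric. Every sufficiently small power of a quasi-metric is comparable to a metric, see \cite[Proposition 14.5]{HEI}. Hence there are $\beta>0$ and a metric $\varrho$ with
\[
\varrho^\beta\asymp\tau,\qquad\varrho(x,y)\ge1\text{ for }x\ne y.
\]
We put $w=\beta/s$. By \eqref{rates}, the operator $I+L$ preserves positivity. The expansion of $P_1=e^{-1}e^{I+L}$ thus gives $p_1(y,y)m(y)\ge1/e$ and, for $x\sim y$, $p_1(x,y)m(y)\ge sp_0/e$. So $O_1\ge sp_0/e$ on edges, and by \eqref{OD} the metric $\varrho$ is bounded on edges.

\emph{Step 3: The rate of long jumps.} We use \eqref{grad} at $x$ with $f=\mathbf 1_{\{y\}}$, multiply by $p_t(x,y)m(y)$ and sum over $y$. This gives
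\[
\sum_zk(x,z)\sum_yp_t(x,y)\log\frac{p_t(x,y)}{p_t(z,y)}\,m(y)\le\frac Ct.
\]
By Pinsker's inequality, the inner sum is at least $2(1-O_t(x,z))^2$. Hence $k(x,\{z:O_t(x,z)<\frac12\})\le C/t$. All other $z$ satisfy $\tau(x,z)\le\max\{1,4C_1^2t\}$, by \eqref{OD}. As $k(x,X)\le1$, it follows that
\begin{equation}\label{tail}
k\big(x,X\setminus B(x,r)\big)\le Cr^{-\beta},\qquad r>0.
\end{equation}

\emph{Step 4: Volume doubling.} Let $r>0$. For $z\in B(x,cr)$ we have $\tau(x,z)<r^\beta$, and so $p_{r^\beta}(x,x)\le e\,p_{r^\beta}(z,x)$. Summation over $z$ gives $p_{r^\beta}(x,x)\le e/V(x,cr)$. By the monotonicity in \eqref{grad}, we get for each fixed $M$
\begin{equation}\label{pdiag}
p_{r^\beta}(x,x)\le C_M/V(x,Mr),\qquad r>0.
\end{equation}
By \eqref{pk} and \eqref{tail}, there is $K$ such that $p_{r^\beta/2}(x,\cdot)\,m$ gives mass at least $\frac12$ to $B(x,Kr)$. As in \eqref{CS}, this implies $p_{r^\beta}(x,x)\ge1/(4V(x,Kr))$. Together with \eqref{pdiag} for $M=2K$, this shows that balls have finite measure and that volume doubling holds. In particular, $m(y)=V(y,\frac12)$ is bounded below on each ball, so balls are finite. Thus $\varrho$ is admissible and \eqref{V} holds.

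\emph{Step 5: Passing from $L$ to $\Delta$.} Let $r\ge1$. Since $e^{-\lambda}\le e\cdot e^{-\lambda^s}$ for $\lambda\ge0$, the spectral theorem in $\ell^2(X,m)$ gives
\[
h_{r^w}(x,x)\le e\,p_{r^\beta}(x,x)\le C/V(x,r).
\]
With $T=r^w/2$ and $t=T^s$, it also gives
\[
\|h_T(x,\cdot)-h_T(x',\cdot)\|_2\le e\,\|p_t(x,\cdot)-p_t(x',\cdot)\|_2 .
\]
If $\tau(x,x')<t$, then by \eqref{Ddecay} and \eqref{pdiag} the right-hand side is at most
\[
2e\,D_t(x,x')\,\|p_t(x,\cdot)\|_2\le C\big(\varrho(x,x')/r\big)^{\beta/2}V(x,r)^{-1/2}.
\]
Taking the scalar product with $h_T(y,\cdot)$, we obtain \eqref{hoelder} with $\theta=\beta/2$. If $\tau(x,x')\ge t$, then $\varrho(x,x')\ge cr$, and \eqref{hoelder} follows from \eqref{CS} and the on-diagonal bound.

It remains to estimate the exit time. Let now $T=r^w$ and $R=Mr$. By \eqref{Js} and \eqref{tail}, we can fix $M$ so large that for all $y\in X$
\[
\int_0^{2T}\PP_y\big(Z_t\notin B(y,R)\big)\,dt\le CT^{1+s}R^{-\beta}=CM^{-\beta}T\le\frac T3 .
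\]
Let $S=T_{B(x,2R)}$. The ball $B(Z_S,R)$ is disjoint from $B(x,R)$. By the strong Markov property, the conditional expectation of the time spent in it during $[S,S+T]$ is at least $2T/3$. The last display with $y=x$ therefore yields $\frac23T\,\PP_x(S\le T)\le\frac13T$. This is the second bound in \eqref{diag}, with $A_1=2M$. Proposition \ref{HK} now shows that $PHI(\varrho,w)$ holds.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
For a weighted graph $G$ as in Section 1.2 the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is a Harnack graph.
\item[(ii)] For all sufficiently small $s>0$, the operator $-(-\Delta)^s$ satisfies $CD_\Upsilon(0,F)$ with $F$ of the form \eqref{F}, and $CD(F_n;0)$ for some $n$.
\item[(iii)] $-(-\Delta)^s$ satisfies $CD(F_n;0)$ for some $s\in(0,1)$ and some $n$.
\item[(iv)] $-(-\Delta)^s$ satisfies $LY(n)$ for some $s\in(0,1)$ and some $n$.
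\end{itemize}
\end{theorem}

\begin{proof}
Corollary \ref{forward} shows that (i) implies (ii), and (ii) contains (iii). By \eqref{rates} and Theorem \ref{liyau}, (iii) implies (iv). By Theorem \ref{converse}, (iv) implies (i).
\end{proof}

The on-diagonal upper bound singles out the classical case. We write $B_d$ and $V_d$ for balls and volumes in the graph distance.

\begin{corollary}\label{gauss}
$G$ satisfies $PHI(d,2)$ if and only if $h_t(x,x)\le C/V_d(x,\sqrt t)$ for all $x\in X$, $t\ge1$, and $L_s$ satisfies $CD(F_n;0)$ for some $s$ and $n$.
\end{corollary}

\begin{proof}
Necessity follows from Proposition \ref{HK} and Theorem \ref{main}. Conversely, Theorem \ref{main} provides $\varrho$ and $w$ with $PHI(\varrho,w)$. It suffices to show that $\varrho^w\asymp d^2$, for then condition (b) of Proposition \ref{HK} carries over to $(d,2)$.

Let $f=d(x_0,\cdot)$, $r\ge1$, $t=r^w$ and $U=B(x,Ar)$ as in \eqref{killed}. Let $\Delta_U$ be the generator of the walk on $U$ in which all jumps leaving $U$ are suppressed. It is self-adjoint in $\ell^2(U,m)$, and its heat kernel dominates $h^U$. Hence
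\[
\sum_{y,z\in U}h_t^U(y,z)\big(f(y)-f(z)\big)^2m(y)m(z)\le2\langle f,f-e^{t\Delta_U}f\rangle\le-2t\langle f,\Delta_Uf\rangle\le t\,m(U).
\]
By \eqref{killed} and doubling, the mean oscillation of $f$ on any $\varrho$-ball of radius $r$ is at most $Cr^{w/2}$. Telescoping over dyadic balls around $x_0$ and around $y$ gives $d(x_0,y)\le C_2\varrho(x_0,y)^{w/2}$.

Now let $d(x,y)=R=r^{w/2}\ge1$. On a shortest path from $x$ to $y$, choose a maximal set of points $x_1,\dots,x_M$ with mutual $\varrho$-distances larger than $2r$. The balls $B(x_i,r)$ are disjoint and lie in $\Omega=B_d(x,(C_2+1)R)$. For $t=(C_2+2)^2r^w$, our assumption and \eqref{lower} give
\[
m(\Omega)\le V_d(x_i,\sqrt t)\le C/h_t(x_i,x_i)\le CV(x_i,r).
\]
Thus $M\le C$. The path is covered by the balls $B(x_i,2r)$, so $\varrho(x,y)\le M(4r+\ell)\le Cr$.
\end{proof}

\begin{corollary}\label{groups}
Let $G$ be a Cayley graph of an infinite finitely generated group. The conditions of Theorem \ref{main} hold if and only if the group is virtually nilpotent.
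\end{corollary}

\begin{proof}
Virtually nilpotent groups satisfy $PHI(d,2)$ by \cite{HS,DEL}. Conversely, on a Harnack graph $V_d(x,r)\le V(x,\ell r)$ grows at most polynomially, and Gromov's theorem \cite{GRO} applies.
\end{proof}

\begin{example}
(i) Equip the edges of a lattice $\Z^N$ with arbitrary weights between two positive constants. Then $PHI(d,2)$ holds by \cite{DEL}. So for small $s$ the operator $L_s$ satisfies $CD_\Upsilon(0,F)$ and $LY(n)$, however irregular the weights are. In particular, its semigroup obeys the Bakry-\'Emery estimate $\Gamma(P_tf)\le P_t\Gamma(f)$, with constant exactly one. By Corollary \ref{groups}, the same is true on the discrete Heisenberg group.

(ii) The graphical Sierpi\'nski gasket and carpet satisfy sub-Gaussian heat kernel bounds \cite{JON,BB}, and hence $PHI(d,w)$ with some $w>2$. Their fractional Laplacians of small order are therefore nonnegatively curved and satisfy $LY(n)$.

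(iii) The freedom to choose the metric in Theorem \ref{main} is needed. Consider the Cartesian product of $\Z$ with the $4$-regular gasket graph, and let $d_1,d_2$ be the distances in the factors. The heat kernel factorizes, so condition (c) of Proposition \ref{HK} holds with $\varrho=\max\{d_1^{2/w},d_2\}$ and $w$ as in (ii). However, $PHI(d,w')$ fails for every $w'$. Indeed, the motion along $\Z$ forces $w'\le2$ in the second bound of \eqref{diag}, and then the first bound fails because $w>2$.
\end{example}

\end{document}
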